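\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bmo}{\mathrm{BMO}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\allowdisplaybreaks

\begin{document}

\title[Mixed weak estimates for arbitrary operators]{Mixed weak estimates for commutators of arbitrary operators and the one-sided Sawyer conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a linear operator of weak type $(1,1)$ with respect to every $A_1$ weight. With no other assumption on $T$, we prove that its commutators with a BMO function $b$ satisfy
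\[
uv\left(\left\{\frac{|T_b^m(fv)|}{v}>t\right\}\right)\le C\int_{\R^n}\frac{|f|}{t}\left(1+\log^+\frac{|f|}{t}\right)^m uv\,dx
\]
for all $u\in A_1$ and $v\in A_\infty$. Already for $u=v=1$ this gives an endpoint version of the conjugation theorem of Coifman, Rochberg and Weiss. The proof also works for one-sided weights. It settles the conjecture of Mart\'in-Reyes and Ombrosi on the one-sided maximal operator, and yields an $L^1$ ergodic theorem for Ces\`aro bounded weighted composition operators. We further show that, for arbitrary pairs of functions, the $A_1$ weak type inequality, Sawyer's mixed inequality, the Coifman--Fefferman inequality and $(1,s)$-sparse domination for all $s>1$ are equivalent. Finally, we prove a mixed inequality for the strong maximal function.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Saw85} Sawyer proved that the Hardy--Littlewood maximal operator $T=M$ on the line satisfies
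\begin{equation}\label{eq:mixed}
uv\left(\left\{x:\frac{|T(fv)(x)|}{v(x)}>t\right\}\right)\le \frac Ct\int |f|\,uv\,dx,\qquad t>0,
\end{equation}
whenever $u,v\in A_1$. Cruz-Uribe, Martell and P\'erez \cite{CMP05} extended this to $\R^n$, to Calder\'on--Zygmund operators and to $v\in A_\infty(u)$. They conjectured that $u\in A_1$ and $v\in A_\infty$ suffice, which was proved by Li, Ombrosi and P\'erez \cite{LOP}. Berra, Carena and Pradolini \cite{BCP}, whose paper is our starting point, found the $L(\log L)^m$ form of \eqref{eq:mixed} for commutators of Calder\'on--Zygmund operators, with $v\in A_\infty(u)$. Later work includes a sparse approach \cite{CR}, Orlicz maximal operators \cite{Berra}, and an extrapolation theorem that reaches these commutators for $v\in A_\infty$ \cite{ORR}.

These proofs need specific information about the operator: a regular kernel, a sparse bound, or a Coifman--Fefferman inequality. The same is true of the unweighted $L\log L$ estimate for commutators, due to P\'erez \cite{Per95}, which has been extended one class of operators at a time (see, for instance, \cite{LTH,LX}). For $p>1$ the situation is much simpler. By the conjugation method \cite{CRW,ABKP}, if a linear operator is bounded on $L^p(w)$ for all $w\in A_p$, then so are its commutators. As explained in \cite{LOP}, that method breaks down at $p=1$. We show that the principle itself survives, and that it gives the mixed inequalities as well.

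Let $T$ be a linear map from a vector space $\mathcal X$ of measurable functions on $\R^n$ to strongly measurable functions with values in a Banach space, whose norm we denote by $|\cdot|$. Vector values allow one to treat square functions and maximal truncations. Put $T_b^0=T$ and $T_b^mg=b\,T_b^{m-1}g-T_b^{m-1}(bg)$; this makes sense when $b^ig\in\mathcal X$ for $0\le i\le m$. For $a\ge0$ let
\[
\Phi_a(t)=t(1+\log^+t)^a .
\]
We use the usual convention of extrapolation theory: when an inequality is assumed or asserted for a class of weights, its constant is understood to stay bounded as long as the relevant $A_q$ constants, for any fixed $q$, stay bounded. Our main result is the following. The basic case is $a=0$, $\sigma=1$.

\begin{teo}\label{teo:main}
Let $a\ge 0$ and $\sigma\ge1$. Suppose that for every weight $w$ with $w^\sigma\in A_1$,
\begin{equation}\label{eq:hyp}
w(\{|Tg|>t\})\le C\int_{\R^n}\Phi_a\left(\frac{|g|}{t}\right)w\,dx,\qquad g\in\mathcal X,\ t>0.
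\end{equation}
Let $m\ge0$ be an integer, let $b\in\bmo$ be real valued, and let $u^\sigma\in A_1$ and $v\in A_\infty$. Then
\begin{equation}\label{eq:main}
uv\left(\left\{\frac{|T_b^m(fv)|}{v}>t\right\}\right)\le C\int_{\R^n}\Phi_{a+m}\left(\|b\|_{\bmo}^m\frac{|f|}{t}\right)uv\,dx
\end{equation}
for every $t>0$ and every $f$ such that $b^ifv\in\mathcal X$ for $0\le i\le m$.
\end{teo}

The hypothesis is necessary, since it is the case $m=0$, $v=1$ of the conclusion. For $a=0$ the function $\Phi_m$ is optimal, as one sees from the Hilbert transform with $b=\log|x|$ and $f=N\chi_{(1,2)}$; compare \cite{Per95}. For Calder\'on--Zygmund operators we get a short new proof of the results above, using none of them. The theorem applies equally to the Bochner--Riesz operator at the critical index \cite{Var}, to strongly singular convolutions \cite{Cha} and to oscillatory singular integrals \cite{Sato}. With $\sigma=q'$ it applies to rough singular integrals with angular part in $L^q$, $q>1$ \cite{Var,FS}. In that case only $u$ is restricted, and $v$ can still be any $A_\infty$ weight.

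When $m=0$ no operator is needed, and more is true. The Orlicz averages $\|f\|_{\Phi,Q}$, the maximal operator $M_\Phi$, the $L^s$ averages $\av{g}{s,Q}$ and sparse families are recalled in Section~\ref{sec:prel}.

\begin{teo}\label{teo:equiv}
Let $\Phi=\Phi_a$, $a\ge0$, and let $\mathcal F$ be a family of pairs $(F,f)$ of nonnegative measurable functions with $\Phi(f)\in L^1(\R^n)$. The following statements, with constants independent of the pair, are equivalent.
\begin{enumerate}
\item[(a)] $w(\{F>t\})\le C\int\Phi(f/t)\,w$ for all $w\in A_1$ and $t>0$.
\item[(b)] $uv(\{F>tv\})\le C\int\Phi\big(f/(tv)\big)\,uv$ for all $u\in A_1$, $v\in A_\infty$ and $t>0$.
\item[(c)] $\int F^pw\le C\int (M_\Phi f)^pw$ for all $0<p<\infty$ and $w\in A_\infty$.
\item[(d)] For every $s>1$ and every bounded $g\ge0$ with compact support there is a sparse family $\mathcal S$ such that
\[
\int Fg\le C_s\sum_{Q\in\mathcal S}\|f\|_{\Phi,Q}\av{g}{s,Q}|Q| .
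\]
\end{enumerate}
\end{teo}

Passing from (d) to (c), and from (c) to weak type estimates, is familiar \cite{CMP05,LOP,ORR}. The point is that (a) implies the other three. For rough singular integrals with bounded angular part, for example, (a) is in \cite{FS}, while (d) and (c) were obtained much later, with explicit constants, in \cite{CCDO} and \cite{LPRR}. The closest general result we know is due to Laukkarinen and Lorist \cite{LL}. They observe that weighted norm inequalities imply sparse bounds away from the endpoints, and they prove that a sparse bound for an operator implies sparse bounds for its commutators. Theorem~\ref{teo:equiv} reaches the endpoint.

We next consider the one-sided maximal operators on $\R$,
\[
M^+f(x)=\sup_{h>0}\frac1h\int_x^{x+h}|f|,\qquad M^-f(x)=\sup_{h>0}\frac1h\int_{x-h}^{x}|f| ,
\]
and the classes $A_p^\pm$ of \cite{Saw86}. Mart\'in-Reyes and Ombrosi \cite{MO} conjectured, up to a reflection, that \eqref{eq:mixed} holds for $T=M^+$ when $u\in A_1^+$ and $v\in A_1^-$. They proved the corresponding estimate for Hardy averaging operators. Related results appear in \cite{Mar,LM,MRR}, but to our knowledge the conjecture has remained open. One-sided weights need not be doubling, and the two-sided proofs do not carry over. Our proof of Theorem~\ref{teo:main} does, and it gives more than was conjectured.

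\begin{teo}\label{teo:onesided}
If $u\in A_1^+$ and $v\in A_\infty^-$, then
\[
uv\left(\left\{\frac{M^+(fv)}{v}>t\right\}\right)\le\frac Ct\int_\R|f|\,uv\,dx,\qquad t>0.
\]
Moreover, Theorem~\ref{teo:main} remains true on $\R$ when $A_1$ is replaced by $A_1^+$, in both the hypothesis and the conclusion, and $A_\infty$ is replaced by $A_\infty^-$.
\end{teo}

By \cite{AFM}, the second assertion covers Calder\'on--Zygmund convolution operators with kernel supported in $(-\infty,0)$, together with all their commutators. One motivation for the conjecture comes from ergodic theory \cite{Mar}. There we obtain a theorem of Dunford--Schwartz type in which the operator need not be a contraction, or even power bounded.

\begin{teo}\label{teo:ergodic}
Let $(X,\mu)$ be a $\sigma$-finite measure space, and let $\tau$ be a bijection of $X$ such that $\tau$ and $\tau^{-1}$ are measurable and preserve null sets. Let $Sf=\varphi\cdot(f\circ\tau)$, where $0<\varphi<\infty$ is measurable. Suppose that the averages $\bar S_N=\frac1N\sum_{j=0}^{N-1}S^j$ have norm at most $B$ on $L^1(\mu)$ and on $L^\infty(\mu)$ for all $N$. Then, for every $f\in L^1(\mu)$,
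\[
\mu\Big(\Big\{\sup_N|\bar S_Nf|>t\Big\}\Big)\le \frac{C_B}{t}\|f\|_{L^1(\mu)},\qquad t>0,
\]
and $\bar S_Nf$ converges almost everywhere.
\end{teo}

Mart\'in-Reyes and de la Rosa \cite{MdR} proved a result of this kind for two-sided averages, under hypotheses that involve the negative powers of $S$. Here nothing is assumed about $S^{-1}$.

Our last result concerns the strong maximal operator $M_*$ and the classes $A_p^*$, defined with rectangles with sides parallel to the axes in place of cubes. The geometric step in the proof of Theorem~\ref{teo:main} is not available for rectangles, so we give a separate argument.

\begin{teo}\label{teo:strong}
If $u\in A_1^*$ and $v\in A_\infty^*$, then
\[
uv\left(\left\{\frac{M_*(fv)}{v}>t\right\}\right)\le C\int_{\R^n}\Phi_{n-1}\left(\frac{|f|}{t}\right)uv\,dx,\qquad t>0.
\]
\end{teo}

The idea behind Theorems~\ref{teo:main} and~\ref{teo:onesided} is as follows. We cut the level set into pieces $G$ on which $\log u$, $\log v$ and $b$ are nearly constant. On each piece the problem reduces to \eqref{eq:hyp} with the weight $(M\chi_G)^\theta$, and the difficulty is to add up these weights. On a fixed level of $u$, we show that their sum becomes bounded once half of the set is discarded. The levels of $u$ then contribute a geometric series. Several ingredients are classical. Cutting along the levels of $v$ goes back to \cite{Saw85}, the weights $e^{\varepsilon b}$ come from \cite{CRW}, weights built from $M\chi_G$ are used for extrapolation in \cite{CGS}, and passing to a major subset is a standard device for weak type estimates.

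\section{Preliminaries and definitions}\label{sec:prel}

A weight is a locally integrable function that is positive almost everywhere. We write $w(E)=\int_Ew$, $w_Q=w(Q)/|Q|$ and $\av{g}{s,Q}=(|Q|^{-1}\int_Q|g|^s)^{1/s}$. Maximal operators are defined with open cubes or rectangles, so that maximal functions are lower semicontinuous. We put $M_rg=(M|g|^r)^{1/r}$.

Recall that $w\in A_1$ if $Mw\le Cw$ a.e., that $w\in A_p$, $1<p<\infty$, if $\sup_Q w_Q\big((w^{1-p'})_Q\big)^{p-1}<\infty$, and that $A_\infty=\bigcup_pA_p$. We use the standard properties of these classes and of the classes $A_p^*$ freely; see \cite[Chapter IV]{GR}.

On the line, $w\in A_1^+$ means $M^-w\le Cw$ a.e., and $w\in A_1^-$ means $M^+w\le Cw$ a.e. As is customary, members of $A_1^+$ may vanish on a half-line $(-\infty,c)$. For $1<p<\infty$, $A_p^-$ is the class of weights $v$ such that $M^-$ is bounded on $L^p(v)$. It contains $A_1^-$, and $A_\infty^-=\bigcup_pA_p^-$. For $w\in A_1^+$ one has \cite{Saw86,MOT}
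\begin{equation}\label{eq:weakplus}
w(\{M^+g>t\})\le \frac Ct\int_\R|g|\,w .
\end{equation}

To treat both settings at once, we let
\[
(\M,\U,\V)=(M,A_1,A_\infty)\ \text{ on }\R^n,\qquad\text{or}\qquad (\M,\U,\V)=(M^-,A_1^+,A_\infty^-)\ \text{ on }\R,
\]
and $\M_rg=(\M|g|^r)^{1/r}$. The next lemma collects known facts. See \cite{GR} for the first setting and \cite{Saw86,MOT} for the second. Part (4) follows from the John--Nirenberg inequality and $\M\le M$. All exponents and constants depend on the weights only through their Muckenhoupt indices and constants.

\begin{lema}\label{lem:known}
In both settings the following statements hold.
\begin{enumerate}
\item If $0<\theta<1$, $g\neq0$ and $\M g<\infty$ a.e., then $(\M g)^\theta\in\U$, with a constant that depends only on $n$ and $\theta$.
\item If $u\in\U$, then $u^r\in\U$ for some $r>1$.
\item If $v\in\V$, then $\M$ is bounded on $L^p(v^{\nu})$ for some $p>1$ and $\nu>1$.
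\item For each $p>1$ there is $c>0$ such that $\M$ is bounded on $L^p(e^{\pm cb})$, uniformly over real $b$ with $\|b\|_{\bmo}\le1$.
\end{enumerate}
\end{lema}

The function $\Phi=\Phi_a$ is convex and satisfies $\Phi(st)\le\Phi(s)\Phi(t)$. Set
\[
\|f\|_{\Phi,Q}=\inf\left\{\lambda>0:\frac1{|Q|}\int_Q\Phi\Big(\frac{|f|}\lambda\Big)\le1\right\},\qquad M_\Phi f(x)=\sup_{Q\ni x}\|f\|_{\Phi,Q}.
\]
Then $|f|\le M_\Phi f$ a.e., and convexity gives $\|f\|_{\Phi,Q}\le\frac{|Q'|}{|Q|}\|f\|_{\Phi,Q'}$ for $Q\subset Q'$. Since $\{M_\Phi f>t\}=\{M(\Phi(|f|/t))>1\}$, we have
\begin{equation}\label{eq:weakPhi}
w(\{M_\Phi f>t\})\le C\int\Phi(|f|/t)\,w,\qquad w\in A_1.
\end{equation}
If $f\ne0$ and $\Phi(|f|)\in L^1$, then $(M_\Phi f)^{1/2}\in A_1$ with a constant independent of $f$ \cite[Chapter 5]{CMPbook}. The same is then true of $\max(1,M_\Phi f/t)^{1/2}$. Since $w_0w_1^{1-p}\in A_p$ for $w_0,w_1\in A_1$, it follows that
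\begin{equation}\label{eq:cutoff}
W\min(1,t/M_\Phi f)^{d}\in A_{2d+1}\qquad\text{for } W\in A_1,\ d=1,2,
\end{equation}
uniformly in $f$ and $t>0$.

A family $\mathcal S$ of cubes is \emph{sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|Q|\le 2\cdot3^n|E_Q|$. We shall also use that $M_r\le C\sum_{\mathcal D}M_r^{\mathcal D}$ a.e., where $\mathcal D$ runs over $3^n$ dyadic lattices and $M_r^{\mathcal D}$ is the dyadic version of $M_r$.

Finally, let $M_*^vf(x)=\sup_{R\ni x}v(R)^{-1}\int_R|f|v$, where $R$ runs over rectangles. A theorem of Jawerth and Torchinsky \cite{JT} states that
\begin{equation}\label{eq:JT}
v(\{M_*^vf>t\})\le C\int_{\R^n}\Phi_{n-1}(|f|/t)\,v,\qquad v\in A_\infty^* .
\end{equation}
This is needed only for Theorem~\ref{teo:strong}.

\section{Auxiliary lemmas}

In the first three lemmas we work in either setting. We fix $v\in\V$ and a real function $b$ with $\|b\|_{\bmo}\le1$. For $\kappa=(k,l)\in\Z^2$ we put
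\[
\rho_\kappa(x)=|\log v(x)-k|+|b(x)-l| .
\]

\begin{lema}\label{lem:exp}
There are $p>1$, $\varepsilon>0$ and $C$ such that, for all $\kappa\in\Z^2$ and all $g$,
\[
\int(\M g)^pe^{\varepsilon\rho_\kappa}v\le C\int|g|^pe^{\varepsilon\rho_\kappa}v .
\]
\end{lema}

\begin{proof}
Take $p$, $\nu$ and $c$ from Lemma~\ref{lem:known}. Consider the set of $(\alpha,\beta)\in\R^2$ such that $\M$ is bounded on $L^p(v^\alpha e^{\beta b})$. It is convex, by interpolation with change of measure \cite{SW} applied to the linearizations of $\M$. It therefore contains the triangle with vertices $(\nu,0)$ and $(0,\pm c)$, which has $(1,0)$ in its interior. Choose $\varepsilon$ so that the four points $(1\pm\varepsilon,\pm\varepsilon)$ lie in this triangle. Up to a factor of $4$, the weight $e^{\varepsilon\rho_\kappa}v$ equals the sum of the four weights
\[
e^{\pm\varepsilon(\log v-k)}e^{\pm\varepsilon(b-l)}v .
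\]
Each of these is a constant multiple of one of the weights $v^{1\pm\varepsilon}e^{\pm\varepsilon b}$. Adding the four corresponding inequalities proves the lemma.
\end{proof}

The next lemma is the main tool. It is the only step in the proof of Theorems~\ref{teo:main} and~\ref{teo:onesided} where the two settings need separate arguments.

\begin{lema}\label{lem:prune}
Let $0<\delta<1$, and let $p,\varepsilon$ be as in Lemma~\ref{lem:exp}. There is a constant $K$ with the following property. Let $E$ be a bounded measurable set on which $\log v$ and $b$ are bounded, and let
\[
E_\kappa=\{x\in E:\ k\le\log v(x)<k+1,\ \ l\le b(x)<l+1\}.
\]
Then there are a set $E'\subset E$ and a function $H\ge0$ such that
\begin{equation}\label{eq:prune1}
v(E)\le2v(E'),\qquad \int Hv\le Kv(E),
\end{equation}
and such that the functions $h_\kappa=\M\chi_{E'\cap E_\kappa}$ satisfy, almost everywhere,
\begin{equation}\label{eq:prune2}
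\sum_\kappa h_\kappa^\delta\le K,\qquad h_\kappa^p\le He^{-\varepsilon\rho_\kappa}.
\end{equation}
\end{lema}

\begin{proof}
Only finitely many of the sets $E_\kappa$ are nonempty. Define
\[
H=\sum_\kappa(\M\chi_{E_\kappa})^pe^{\varepsilon\rho_\kappa},\qquad Z=\sum_\kappa(\M\chi_{E_\kappa})^\delta .
\]
The second inequality in \eqref{eq:prune2} then holds for any $E'\subset E$. Since $\rho_\kappa\le2$ on $E_\kappa$, Lemma~\ref{lem:exp} gives $\int Hv\le C\sum_\kappa v(E_\kappa)=Cv(E)$. Also,
\[
Z\le H^{\delta/p}\sum_{\kappa\in\Z^2}e^{-\varepsilon\delta\rho_\kappa/p}\le CH^{\delta/p}\quad\text{a.e.}
\]
By Chebyshev's inequality there is $\lambda>0$, independent of $E$, such that $\Omega=\{Z>\lambda\}$ satisfies $v(\Omega)\le v(E)/2$. Put $E'=E\setminus\Omega$. This gives \eqref{eq:prune1}.

It remains to bound $\sum_\kappa h_\kappa^\delta$. Outside $\Omega$ this sum is at most $Z\le\lambda$. The set $\Omega$ is open and bounded, because $Z$ is lower semicontinuous and tends to zero at infinity. We claim that for each $x\in\Omega$ there is $z\notin\Omega$ such that
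\begin{equation}\label{eq:z}
h_\kappa(x)\le3^n\M\chi_{E_\kappa}(z)\qquad\text{for all }\kappa .
\end{equation}
The claim gives $\sum_\kappa h_\kappa(x)^\delta\le3^nZ(z)\le3^n\lambda$, which completes the proof.

If $\M=M$, let $z$ be a point of $\R^n\setminus\Omega$ closest to $x$ in the maximum norm. A cube $Q\ni x$ that meets $E'$ contains a point outside $\Omega$, so its side is at least $|x-z|_\infty$. Hence $z\in3Q$, and \eqref{eq:z} follows.

If $\M=M^-$, let $z$ be the left endpoint of the component of $\Omega$ that contains $x$. An interval $(y,x)$ can meet $E'$ only if $y<z$, and in that case
\[
\frac{|E'\cap E_\kappa\cap(y,x)|}{x-y}\le\frac{|E_\kappa\cap(y,z)|}{z-y}\le M^-\chi_{E_\kappa}(z).\qedhere
\]
\end{proof}

\begin{lema}\label{lem:core}
Let $a,m\ge0$, $0<\theta<1$ and $r>1/\theta$. Let $F,g\ge0$ be measurable, and suppose that
\begin{equation}\label{eq:test}
|G|\le C_0\int\Phi_a\left(\frac{(1+|b-l|)^m g}{t}\right)(\M\chi_G)^\theta
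\end{equation}
for all $t>0$, $l\in\Z$ and all bounded measurable sets $G\subset\{F>t\}\cap\{l\le b<l+1\}$. Then, for every locally integrable $u\ge0$,
\[
uv(\{F>v\})\le C\int\Phi_{a+m}(g/v)\,(\M_ru)\,v ,
\]
where $C$ depends only on $n,a,m,\theta,r,C_0$ and the constants of $v$.
\end{lema}

\begin{proof}
Put $f=g/v$ and $N=a+m$. Write $\theta=\gamma+2\delta$ with $\gamma>1/r$ and $\delta>0$. We first show that
\begin{equation}\label{eq:local}
v(E)\le C\int\Phi_N(f)\,(\M\chi_E)^\gamma\,v\qquad\text{for every measurable }E\subset\{F>v\}.
\end{equation}
By monotone convergence we may assume that $E$ is bounded and that $\log v$ and $b$ are bounded on $E$. In particular $v(E)<\infty$. Take $E'$, $H$ and $h_\kappa$ from Lemma~\ref{lem:prune}. On $E'\cap E_\kappa$ we have $F>e^k$ and $v<e^{k+1}$. Using \eqref{eq:test} with $t=e^k$, we get
\[
v(E)\le2e\sum_\kappa e^k|E'\cap E_\kappa|\le C\int\sum_\kappa e^k\Phi_a\big((1+|b-l|)^mfve^{-k}\big)\,h_\kappa^\theta .
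\]
Since $|b-l|\le\rho_\kappa$ and $\log^+(ve^{-k})\le\rho_\kappa$, the definition of $\Phi_a$ gives
\[
e^k\Phi_a\big((1+|b-l|)^mfve^{-k}\big)\le Cfv\,(1+\log^+f+\rho_\kappa)^N .
\]
Moreover $h_\kappa^\theta\le(\M\chi_E)^\gamma h_\kappa^{2\delta}$ and $\sum_\kappa h_\kappa^\delta\le K$. Therefore
\begin{equation}\label{eq:sup}
v(E)\le C\int f\,\sup_\kappa\Big[h_\kappa^\delta(1+\log^+f+\rho_\kappa)^N\Big](\M\chi_E)^\gamma\,v .
\end{equation}

We next check that $h_\kappa^\delta\rho_\kappa^N\le C(1+\log^+H)^N$. Where $\varepsilon\rho_\kappa\le2\log^+H$, this follows from $h_\kappa\le1$. Elsewhere $H\le e^{\varepsilon\rho_\kappa/2}$, so \eqref{eq:prune2} gives $h_\kappa^p\le e^{-\varepsilon\rho_\kappa/2}$ and hence $h_\kappa^\delta\rho_\kappa^N\le C$. Thus \eqref{eq:sup} implies
\begin{equation}\label{eq:beforeabs}
v(E)\le C_1\int\Big[\Phi_N(f)+f(1+\log^+H)^N\Big](\M\chi_E)^\gamma\,v .
\end{equation}

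For every $\eta>0$ there is $C_\eta$ such that
\[
s(1+\log^+y)^N\le C_\eta\Phi_N(s)+\eta y,\qquad s,y\ge0 .
\]
Indeed, choose $y_\eta\ge1$ so that $(1+\log y)^N\le\eta\sqrt y$ for $y\ge y_\eta$. The left side is bounded by the first term if $y\le\max(y_\eta,s^2)$, and by the second term otherwise. We insert this in \eqref{eq:beforeabs} and use $\M\chi_E\le1$ and \eqref{eq:prune1} to obtain
\[
v(E)\le C_1(1+C_\eta)\int\Phi_N(f)(\M\chi_E)^\gamma v+C_1K\eta\,v(E).
\]
The choice $\eta=(2C_1K)^{-1}$ proves \eqref{eq:local}.

Now apply \eqref{eq:local} to $E^j=\{F>v\}\cap\{2^j<u\le2^{j+1}\}$, $j\in\Z$. Since $\chi_{E^j}\le(2^{-j}u)^r$, we have $\M\chi_{E^j}\le\min(1,2^{-j}\M_ru)^r$. Hence
\[
uv(\{F>v\})\le\sum_j2^{j+1}v(E^j)\le C\int\Phi_N(f)\sum_j2^j\min(1,2^{-j}\M_ru)^{r\gamma}\,v .
\]
The inner sum is at most $C\M_ru$, because $r\gamma>1$.
\end{proof}

The last lemma produces the sparse family in Theorem~\ref{teo:equiv}.

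\begin{lema}\label{lem:sparse}
Let $\Phi=\Phi_a$ and $1<r<s$. Let $f\ge0$, $f\ne0$, with $\Phi(f)\in L^1(\R^n)$, and put $\Omega_j=\{M_\Phi f>2^j\}$. For every bounded $g\ge0$ there is a sparse family $\mathcal S$ such that
\[
\sum_{j\in\Z}2^j\int_{\Omega_j}M_r(g\chi_{\Omega_j})\le C_{n,r,s}\sum_{Q\in\mathcal S}\|f\|_{\Phi,Q}\av{g}{s,Q}|Q| .
\]
\end{lema}

\begin{proof}
It suffices to prove this with $M_r^{\mathcal D}$ in place of $M_r$ for a fixed lattice $\mathcal D$, and then to keep the lattice with the largest contribution. Let $\PP_j$ be the family of maximal cubes $P\in\mathcal D$ with $\|f\|_{\Phi,3P}>2^j$, and let $O_j$ be their union. Maximal cubes exist because $\|f\|_{\Phi,Q}\to0$ as $|Q|\to\infty$. Any cube $Q\ni x$ lies in $3P$ for some $P\in\mathcal D$ with $x\in P$ and $|3P|\le6^n|Q|$. Hence $\Omega_{j+3n}\subset O_j$, and it is enough to estimate
\[
I=\sum_j2^j\int_{O_j}M_r^{\mathcal D}(g\chi_{O_j}).
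\]

Let $\mathcal R_i$ consist of the cubes of $\mathcal D$ that lie in a cube of $\PP_i$ but in no cube of $\PP_{i+1}$. As $f\ne0$, these families partition $\mathcal D$. We claim that
\begin{equation}\label{eq:decay}
|R\cap O_j|\le C2^{i-j}|R|\qquad\text{if }R\in\PP_i\cup\mathcal R_i\text{ and }j\ge i.
\end{equation}
We may assume $j\ge i+n$. For such $R$ we have $\|f\|_{\Phi,3R}\le2^{i+n}$, by maximality or by the definition of $\mathcal R_i$, and every cube of $\PP_j$ that meets $R$ is contained in $R$. So $R\cap O_j\subset\{M(\Phi(f/2^j)\chi_{3R})>1\}$. The weak type of $M$ and the convexity of $\Phi$ give
\[
|R\cap O_j|\le C\int_{3R}\Phi(f/2^j)\le C2^{i+n-j}|3R| ,
\]
which is \eqref{eq:decay}.

Set $\Lambda_i=\sum_{P\in\PP_i}\av{g}{s,P}|P|$ and $G_i=\sup_{R\in\mathcal R_i}\av{g}{s,R}\chi_R$. Since $s>1$, Kolmogorov's inequality gives $\int_PM_s(g\chi_P)\le C\av{g}{s,P}|P|$. On each $P\in\PP_i$ we have $G_i\le M_s(g\chi_P)$, so $\int G_i\le C\Lambda_i$. The function $G_i$ is constant on each cube of $\PP_{i+1}$. Applying \eqref{eq:decay} to those cubes, we find
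\[
\int_{O_j}G_i\le C2^{i-j}\Lambda_i,\qquad j>i .
\]

Let $x\in P\in\PP_j$. A dyadic cube containing $x$ either lies in $P$ or belongs to $\mathcal R_i$ for some $i<j$. In the second case we use H\"older's inequality and \eqref{eq:decay}. With $\alpha=1/r-1/s>0$, this yields
\[
M_r^{\mathcal D}(g\chi_{O_j})(x)\le M_s(g\chi_P)(x)+C\sum_{i<j}2^{-\alpha(j-i)}G_i(x).
\]
Consequently
\[
I\le C\sum_j2^j\Lambda_j+C\sum_j\sum_{i<j}2^{-\alpha(j-i)}2^i\Lambda_i\le C\sum_i\sum_{P\in\PP_i}\|f\|_{\Phi,3P}\av{g}{s,3P}|3P| .
\]
By \eqref{eq:decay} there is $L=L(n)$ such that $|P\setminus O_{i+L}|\ge|P|/2$ for $P\in\PP_i$. When $i$ runs over one residue class modulo $L$, the sets $P\setminus O_{i+L}$ are pairwise disjoint, so the corresponding cubes $3P$ form a sparse family. We keep the class with the largest sum.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorems~\ref{teo:main} and~\ref{teo:onesided}]
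We prove \eqref{eq:main} in both settings. If $m=0$, take $b=0$. If $m\ge1$, the commutator vanishes for constant $b$, so by homogeneity we may assume $\|b\|_{\bmo}=1$. We may also assume $t=1$ in \eqref{eq:main}. By Lemma~\ref{lem:known}(2) there is $r>\sigma$ such that $u^r\in\U$, that is, $\M_ru\le Cu$. Fix $\theta$ with $1/r<\theta<1/\sigma$, and put $g=fv$ and $F=|T_b^mg|$. By Lemma~\ref{lem:core}, it suffices to verify \eqref{eq:test} for the pair $(F,|g|)$.

Let $t>0$ and $l\in\Z$, and let $G\subset\{F>t\}\cap\{l\le b<l+1\}$ be bounded and of positive measure. The commutator is unchanged when a constant is subtracted from $b$, so
\[
T_b^mg=\sum_{i=0}^m(-1)^i\binom mi(b-l)^{m-i}\,T\big((b-l)^ig\big).
\]
On $G$ we have $|b-l|\le1$, and therefore $\max_i|T((b-l)^ig)|>2^{-m}t$ a.e. on $G$. The function $w=(\M\chi_G)^\theta$ equals $1$ a.e. on $G$. By Lemma~\ref{lem:known}(1), $w^\sigma\in\U$ with a constant independent of $G$. Thus \eqref{eq:hyp} gives
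\[
|G|\le\sum_{i=0}^mw\big(\{|T((b-l)^ig)|>2^{-m}t\}\big)\le C\int\Phi_a\left(\frac{(1+|b-l|)^m|g|}{t}\right)(\M\chi_G)^\theta ,
\]
as required.

For the first assertion of Theorem~\ref{teo:onesided}, take $b=0$, $a=m=0$, $\sigma=1$ and $F=M^+g$. Then \eqref{eq:test} follows from \eqref{eq:weakplus} with $w=(M^-\chi_G)^\theta$, and Lemma~\ref{lem:core} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:equiv}]
If $f=0$, each of the four statements says that $F=0$. So we assume $f\ne0$, and then $0<M_\Phi f<\infty$ a.e.

Taking $v=1$ shows that (b) implies (a). Conversely, (a) with $w=(M\chi_G)^\theta$ gives \eqref{eq:test} for the pair $(F/t,f/t)$, with $b=0$, $m=0$ and any $\theta\in(0,1)$. Then (b) follows from Lemma~\ref{lem:core} and Lemma~\ref{lem:known}(2).

For the other implications we use an intermediate statement:
\begin{equation}\label{eq:star}
\int_{\{F>t\}}g\le C_r\int\min\left(1,\frac{M_\Phi f}{t}\right)M_rg
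\end{equation}
for all $r>1$, $t>0$ and all nonnegative $g\in L^r$ that vanish on $\Omega=\{M_\Phi f>t\}$. We may assume $g\neq0$. Then $W=M_rg$ satisfies $W\ge g$ and belongs to $A_1$, with a constant depending only on $n$ and $r$.

\smallskip
\emph{Statement \textup{(a)} implies \eqref{eq:star}.} By (a), the left side is at most $C\int\Phi(f/t)W$. Outside $\Omega$ we have $\Phi(f/t)=f/t\le M_\Phi f/t\le1$ a.e. The set $\Omega$ is open and has finite measure. Decompose it into Whitney cubes $Q$ such that $3Q\subset\Omega$ and a fixed dilate $c_nQ$ meets the complement of $\Omega$. Since $g$ vanishes on $3Q$, we have $\sup_QW\le C\inf_QW$. Since $\|f\|_{\Phi,c_nQ}\le t$, we have $\int_Q\Phi(f/t)\le C|Q|$. Hence $\int_\Omega\Phi(f/t)W\le C\int_\Omega W$, and \eqref{eq:star} follows.

\smallskip
\emph{Inequality \eqref{eq:star} implies \textup{(c)} and \textup{(a)}.} Let $w\in A_q$, $1<q<\infty$. Choose $r>1$ such that $w\in L^r_{\rm loc}$ and $M_r$ is bounded on $L^{q'}(w^{1-q'})$. For a bounded set $E\subset\{F>t\}\setminus\Omega$, apply \eqref{eq:star} to $g=w\chi_E$. By H\"older's inequality,
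\begin{align*}
w(E)&\le C\|\min(1,M_\Phi f/t)\|_{L^q(w)}\|M_r(w\chi_E)\|_{L^{q'}(w^{1-q'})}\\
&\le C\|\min(1,M_\Phi f/t)\|_{L^q(w)}\,w(E)^{1/q'} .
\end{align*}
We divide by $w(E)^{1/q'}$, let $E$ increase and add $w(\Omega)$ to get
\begin{equation}\label{eq:starstar}
w(\{F>t\})\le C\int\min(1,M_\Phi f/t)^q\,w .
\end{equation}
Given $p>0$ and $w\in A_\infty$, choose $q>\max(p,1)$ with $w\in A_q$. Integrating \eqref{eq:starstar} against $t^{p-1}\,dt$ gives (c). If $w\in A_1$, then \eqref{eq:starstar} with $q=2$ and \eqref{eq:weakPhi} give
\[
w(\{F>t\})\le C\int_0^1\lambda\,w(\{M_\Phi f>\lambda t\})\,d\lambda\le C\int_0^1\lambda\,\Phi(1/\lambda)\,d\lambda\int\Phi(f/t)\,w .
\]
The integral in $\lambda$ is finite, so (a) holds.

\smallskip
\emph{Statement \textup{(c)} implies \textup{(d)}.} Fix $1<r<s$. Let $\Omega_k=\{M_\Phi f>2^k\}$ and $D_k=\Omega_k\setminus\Omega_{k+1}$. If $g\chi_{D_k}\neq0$, we apply (c) with $p=2$ to the weight $M_r(g\chi_{D_k})\min(1,2^{k+1}/M_\Phi f)^2$, which lies uniformly in $A_5$ by \eqref{eq:cutoff}. We obtain
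\[
\int_{D_k}F^2g\le C\int\min(M_\Phi f,2^{k+1})^2M_r(g\chi_{D_k})\le C\sum_{j\le k}4^j\int_{\Omega_j}M_r(g\chi_{\Omega_j}).
\]
Since $F\le2^k+2^{-k}F^2$, summing over $k$ gives
\[
\int Fg\le\sum_k\left(2^k\int_{D_k}g+2^{-k}\int_{D_k}F^2g\right)\le C\sum_j2^j\int_{\Omega_j}M_r(g\chi_{\Omega_j}).
\]
Lemma~\ref{lem:sparse} now yields (d).

\smallskip
\emph{Statement \textup{(d)} implies \eqref{eq:star}.} Let $w\in A_\infty$, and choose $s>1$ such that $\av{w}{s,Q}\le Cw_Q$ for all cubes. Apply (d) to $w_N=\min(w,N)\chi_{\{|x|<N\}}$. Since $w(Q)\le Cw(E_Q)$, we get
\[
\int Fw_N\le C\sum_{Q\in\mathcal S}\|f\|_{\Phi,Q}\,w(E_Q)\le C\int(M_\Phi f)\,w .
\]
Letting $N\to\infty$ gives $\int Fw\le C\int(M_\Phi f)w$. Now let $g$ and $W$ be as in \eqref{eq:star}. By \eqref{eq:cutoff} we may take $w=W\min(1,t/M_\Phi f)$. This weight dominates $g$, because $g$ vanishes on $\Omega$. Hence
\[
t\int_{\{F>t\}}g\le\int Fw\le C\int\min(M_\Phi f,t)\,W ,
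\]
which is \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:ergodic}]
We begin with a discrete form of Theorem~\ref{teo:onesided}. Let $(u_i)$ and $(v_i)$ be positive sequences on $\Z$ such that
\begin{equation}\label{eq:discA1}
\frac1N\sum_{j=0}^{N-1}u_{i-j}\le Bu_i,\qquad \frac1N\sum_{j=0}^{N-1}v_{i+j}\le Bv_i\qquad(i\in\Z,\ N\ge1),
\end{equation}
and let $g_i\ge0$. Extend the three sequences to functions that are constant on each interval $[i,i+1)$. Then $M^-u\le3Bu$ and $M^+v\le3Bv$. If $g_i^*=\sup_N\frac1N\sum_{j=0}^{N-1}g_{i+j}$, then $M^+g\ge g_i^*/2$ on $[i,i+\frac12]$. So Theorem~\ref{teo:onesided} gives
\begin{equation}\label{eq:disc}
\sum_{i:\ g_i^*>tv_i}u_iv_i\le\frac{C_B}t\sum_ig_iu_i .
\end{equation}

We transfer this inequality along the orbits of $\tau$ in the usual way. For $i\in\Z$ define positive functions $\varphi_i$ and $J_i$ by requiring, for all $f\ge0$,
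\[
S^if=\varphi_i\cdot(f\circ\tau^i),\qquad\int(f\circ\tau^i)\,J_i\,d\mu=\int f\,d\mu .
\]
Here $S$ is regarded as a bijection on measurable functions. Almost everywhere,
\begin{equation}\label{eq:cocycle}
\varphi_{i+j}=\varphi_i\cdot(\varphi_j\circ\tau^i),\qquad J_{i+j}=J_i\cdot(J_j\circ\tau^i).
\end{equation}
In particular, $\int S^jf\,d\mu=\int f\,J_{-j}\varphi_{-j}^{-1}\,d\mu$. The bounds on $L^1$ and $L^\infty$ therefore say that
\[
\frac1N\sum_{j=0}^{N-1}\frac{J_{-j}}{\varphi_{-j}}\le B,\qquad\frac1N\sum_{j=0}^{N-1}\varphi_j\le B\qquad\text{a.e.}
\]
Evaluating at $\tau^ix$ and using \eqref{eq:cocycle}, we see that for almost every $x$ the sequences $u_i=J_i(x)/\varphi_i(x)$ and $v_i=\varphi_i(x)$ satisfy \eqref{eq:discA1}.

Let $f\ge0$, fix positive integers $L$ and $R$, and set $O=\{\max_{N\le L}\bar S_Nf>t\}$. Put $g_i=v_if(\tau^ix)$ for $0\le i<R+L$ and $g_i=0$ otherwise. For $0\le i<R$ and $N\le L$, \eqref{eq:cocycle} gives $v_i\,\bar S_Nf(\tau^ix)=\frac1N\sum_{j=0}^{N-1}g_{i+j}$. Hence \eqref{eq:disc} implies
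\[
\sum_{i=0}^{R-1}\chi_O(\tau^ix)J_i(x)\le\frac{C_B}t\sum_{i=0}^{R+L-1}f(\tau^ix)J_i(x).
\]
Integrating in $x$, we get $R\,\mu(O)\le C_B(R+L)\|f\|_1/t$. The maximal inequality follows by letting $R\to\infty$ and then $L\to\infty$.

We turn to convergence. The reflected form of Lemma~\ref{lem:known}(2) gives $M^+(v^r)\le Cv^r$, with $r>1$ and $C$ depending only on $B$. As $v_0=1$, it follows that $\|S^N\|_{L^\infty\to L^\infty}=\|\varphi_N\|_\infty\le CN^{1/r}$. By positivity, $\|S^N\|_{L^1\to L^1}\le B(N+1)$. Interpolation shows that $\|S^N\|_{L^2\to L^2}=o(N)$ and that $f\mapsto\sup_N|\bar S_Nf|$ is bounded on $L^2$. By the mean ergodic theorem \cite[Section 2.1]{Kre}, the functions $f_0+(I-S)f_1$ with $f_0\in L^2$, $Sf_0=f_0$ and $f_1\in L^2\cap L^\infty$ are dense in $L^2$. Their averages equal $f_0+(f_1-S^Nf_1)/N$, and so converge a.e. The maximal inequalities extend the convergence first to $L^2$, and then from $L^1\cap L^2$ to $L^1$.
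\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:strong}]
We may assume $t=1$ and $f\ge0$. We first record two consequences of the hypotheses. Choose $p\ge2$ with $v\in A_p^*$, and $r>1$ with $u^r\in A_1^*$. With $\beta=p'-1\le1$, both $v^{\beta}$ and $v^{-\beta}$ belong to $A_p^*$. Put $\varepsilon=\beta/r'$. By H\"older's inequality, $uv^{\pm\varepsilon}=(u^r)^{1/r}(v^{\pm\beta})^{1/r'}\in A_p^*$. Hence $M_*$ is bounded on $L^p(w_k)$, uniformly in $k\in\Z$, where
\[
w_k=u\big((2^{-k}v)^\varepsilon+(2^{-k}v)^{-\varepsilon}\big).
\]
Also, Chebyshev's inequality for $u$, $v$ and $v^{1-p'}$ gives a constant $K$ such that, for every rectangle $R$,
\begin{equation}\label{eq:portion}
\big|\{x\in R:\ u(x)\le4u_R,\ \ v_R/K\le v(x)\le4v_R\}\big|\ge|R|/4 .
\end{equation}

For $i,k,l\in\Z$, let $\Omega_{ikl}$ be the union of the open rectangles $R$ such that
\begin{equation}\label{eq:rect}
2^i\le u_R<2^{i+1},\qquad2^k\le v_R<2^{k+1},\qquad\frac1{v(R)}\int_Rfv>2^{l-1}.
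\end{equation}
Define
\[
E_{ikl}=\Omega_{ikl}\cap\{2^{k+l}\le v<2^{k+l+1}\},\qquad G_{ikl}=\Omega_{ikl}\cap\{u\le2^{i+3},\ 2^k/K\le v\le2^{k+3}\}.
\]
The sets $E_{ikl}$ cover $\{M_*(fv)>v\}$ up to a null set. Indeed, given $x$ and $R\ni x$ with $(fv)_R>v(x)>0$, determine $i$ and $k$ from $u_R$ and $v_R$, and then $l$ from $v(x)$. The last condition in \eqref{eq:rect} holds because $(fv)_R/v_R>2^{k+l}/2^{k+1}$.

By \eqref{eq:portion}, $M_*\chi_{G_{ikl}}\ge1/4$ on $\Omega_{ikl}$. Therefore
\[
w_k(\Omega_{ikl})\le Cw_k(G_{ikl})\le C2^{i-k}v(G_{ikl}).
\]
On $E_{ikl}$ we have $uv\le C2^{k+l-\varepsilon|l|}w_k$, and so
\begin{equation}\label{eq:Eikl}
uv(E_{ikl})\le C2^{i+l-\varepsilon|l|}\,v(G_{ikl}).
\end{equation}

Fix $i$ and $l$. The sets $G_{ikl}$, $k\in\Z$, have bounded overlap, because $v$ is comparable to $2^k$ on $G_{ikl}$. Since $u\in A_1^*$, every rectangle in \eqref{eq:rect} lies, up to a null set, in $V_i=\{u\ge c2^i\}$, where $1/c$ is the $A_1^*$ constant of $u$. Thus $\Omega_{ikl}\subset\{M_*^v(f\chi_{V_i})>2^{l-1}\}$ for every $k$, and \eqref{eq:JT} gives
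\[
\sum_kv(G_{ikl})\le C\int_{V_i}\Phi_{n-1}(2^{1-l}f)\,v\le C2^{-l}(1+|l|)^{n-1}\int_{V_i}\Phi_{n-1}(f)\,v .
\]
Combining this with \eqref{eq:Eikl} and the bound $\sum_i2^i\chi_{V_i}\le Cu$, we conclude that
\begin{align*}
uv(\{M_*(fv)>v\})&\le C\sum_l2^{-\varepsilon|l|}(1+|l|)^{n-1}\sum_i2^i\int_{V_i}\Phi_{n-1}(f)\,v\\
&\le C\int_{\R^n}\Phi_{n-1}(f)\,uv .\qedhere
\end{align*}
\end{proof}

\end{document}
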